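\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{--}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\title{Euclidean minima in mixed signature\\ via the Poincar\'e--Miranda theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bound of Bayer-Fluckiger, Borello and
Jossen for the Euclidean minimum of a number field in terms of its
signature and discriminant. The original argument uses semialgebraic
triangulations and a covering theorem of McMullen. We replace both by
one application of the Poincar\'e--Miranda theorem to the gaps between
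successive minima, taken with suitable signs.

\medskip\noindent
\emph{Keywords:} Euclidean minimum, successive minima, well rounded lattices.
\end{abstract}

\section{Introduction}

Consider a number field $K$ with $r$ real and $s$ complex places, and
put $n=r+2s$. Write $\OO_K$ for its ring of integers, and $d_K$ and
$N$ for the absolute values of its discriminant and of its norm. How
well division with remainder works in $\OO_K$ is measured by the
\emph{Euclidean minimum}
$$M(K):=\sup_{v\in K}\ \inf_{x\in\OO_K}N(v-x).$$
For $s=0$, a conjecture of Minkowski predicts
$M(K)\le 2^{-n}\sqrt{d_K}$. In any signature, Davenport \cite{Dav}
bounded $M(K)$ by $d_K^{\,n/(2(r+s))}$ times a constant depending on
$r$ and $s$. Bayer-Fluckiger, Borello and Jossen \cite{BBJ} obtained a
much better constant. With $\gamma_n$ the Hermite constant, their main
theorem says that
\begin{equation}\label{eq:BBJ}
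M(K)\le 2^{-\frac{s(s+a)}{a}}\cdot
\big(2^{s-a}\,\gamma_n^{s+a}\,n^{-s}\big)^{\frac{n}{2a}}\cdot
d_K^{\frac{s+a}{2a}}\qquad\text{for } 1\le a\le r+s .
\end{equation}
The purpose of this note is to give a simpler proof of
\eqref{eq:BBJ}, for all $K$ and all $a$ (Theorem \ref{thm:main}). For
$a=r+s$, what we prove reads as follows.

\medskip\noindent
{\bf Theorem.} \emph{Every number field $K$ of signature $(r,s)$ and
degree $n$ satisfies}
$$M(K)\le 2^{-n}\cdot\big(\gamma_n^{n}\,n^{-s}\,d_K\big)^{\frac{n}{2(r+s)}}.$$

Only two classical theorems are used without proof: Dirichlet's unit
theorem, and Brouwer's fixed point theorem in the form due to
Poincar\'e and Miranda. In \S\ref{sec:setting} we fix notation and
relate the argument to earlier ones. The simplification itself is in
\S\ref{sec:top}.

\medskip\noindent
{\bf Convention:} A \emph{Euclidean space} is a real vector space of
finite dimension with a scalar product. Lattices have full rank, and
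$\det(\Lambda)$ is the covolume of $\Lambda$.

\section{Inhomogeneous minima in mixed signature}\label{sec:setting}

\begin{para}
Let $\Sigma$ be the set of the $n$ embeddings $K\to\IC$, extended
$\IR$-linearly to $V:=K\otimes_\IQ\IR$. The formula
$N(v)=\prod_\sigma|\sigma(v)|$ extends $N$ to $V$. The space of
\emph{weights}
$$H:=\Big\{h\in\IR^\Sigma \ \Big|\ h_{\bar\sigma}=h_\sigma
\text{ for all }\sigma,\ \ \sum_\sigma h_\sigma=0\Big\}$$
has dimension $m:=r+s-1$. Each $h\in H$ makes $V$ a Euclidean space,
with
$$\norm{v}_h^2:=\sum_{\sigma\in\Sigma}e^{2h_\sigma}|\sigma(v)|^2 .$$
An integral basis $(\omega_j)$ has Gram determinant
$|\det(e^{h_\sigma}\sigma(\omega_j))|^2=d_K$, so the lattice $\OO_K$
has covolume $\sqrt{d_K}$ for every $h$. Comparing geometric and
arithmetic means gives
\begin{equation}\label{eq:amgm}
N(v)\le\big(\norm{v}_h/\sqrt n\big)^n .
\end{equation}
\end{para}

\begin{para}
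For a unit $\varepsilon\in\OO_K^*$ put
$\ell(\varepsilon):=(\log|\sigma(\varepsilon)|)_\sigma\in H$. Then
\begin{equation}\label{eq:unit}
\norm{\varepsilon v}_h=\norm{v}_{h+\ell(\varepsilon)} .
\end{equation}
Dirichlet's unit theorem states that $\ell(\OO_K^*)$ is a lattice in
$H$. In particular, $H=F+\ell(\OO_K^*)$ for some compact set
$F\subseteq H$.
\end{para}

\begin{para}
We keep the plan of \cite{BBJ}, which comes from McMullen's work
\cite{McM} on totally real fields: find a weight for which the last
$r+s$ successive minima of $\OO_K$ coincide, then apply two standard
lattice estimates. The difficulty is to find the weight. In \cite{BBJ}
a torus of weights is divided into semialgebraic strata and
triangulated. The strata are thickened to open sets, the images of
their fundamental groups are estimated, and McMullen's covering
theorem is invoked. That theorem is proved in \cite{McM} with a
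\v{C}ech--de Rham complex. Levin, Shapira and Weiss \cite{LSW} reproved
and extended it using asymptotic dimension. Solan \cite{Sol} extended
the cohomological method, and showed that every diagonal orbit of
lattices in $\IR^n$ contains a well rounded one.
\end{para}

\begin{para}
Several ingredients below are borrowed. The estimates of
\S\ref{sec:minima} are classical. Lemma \ref{lem:diff} combines the
subfield argument of \cite{BBJ} with a bounded distance statement of
the kind found in \cite[Theorem 6.1]{McM} and in \cite{LSW}. Giving a
sign to a region according to the face of a cube that it meets is a
familiar way to relate covering theorems to Brouwer's theorem; compare
\cite{Gale}. What appears to be new is the cube of Lemma
\ref{lem:cube}, on which this device applies directly to the gaps
between successive minima, so that no covering theorem is needed.

Our constant is smaller than that of \eqref{eq:BBJ} when $r>0$, only
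because all $n$ embeddings are counted in $\norm{\cdot}_h$. Dubickas,
Sha and Shparlinski \cite{DSS} have already improved \eqref{eq:BBJ},
and we claim no novelty for the constant.
\end{para}

\section{Classical results on successive minima}\label{sec:minima}

In this section $\Lambda$ is a lattice in a Euclidean space of
dimension $n$.

\begin{defn}
The $i$-th \emph{successive minimum} $\mu_i=\mu_i(\Lambda)$ is the
least radius of a closed ball about $0$ that contains $i$ linearly
independent points of $\Lambda$. The \emph{Hermite constant}
$\gamma_n$ is the least number such that
$\mu_1(\Lambda)^n\le\gamma_n^{n/2}\det(\Lambda)$ for all such
$\Lambda$.
\end{defn}

\begin{lem}\label{lem:classical}
{\rm (a) (Minkowski)} We have
$\mu_1\cdots\mu_n\le\gamma_n^{n/2}\det(\Lambda)$.

{\rm (b)} Every point $v$ is at distance at most
$\frac{\sqrt n}{2}\mu_n$ from $\Lambda$.
\end{lem}

\begin{proof}
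For $j=1,\dots,n$, let $x_j$ be a shortest vector of $\Lambda$ outside
the span $V_{j-1}$ of $x_1,\dots,x_{j-1}$. Then $\norm{x_j}=\mu_j$.
Take an orthonormal basis such that $e_1,\dots,e_j$ span $V_j$ for
each $j$.

(a) Define a linear map $T$ by $Te_j=e_j/\mu_j$. A nonzero
$x\in\Lambda$ lies in some $V_j\setminus V_{j-1}$, and then
$\norm{Tx}\ge\norm{x}/\mu_j\ge1$. Hence
$1\le\gamma_n^{n/2}\det(T\Lambda)
=\gamma_n^{n/2}\det(\Lambda)/(\mu_1\cdots\mu_n)$.

(b) Subtract from $v$ integer multiples of $x_n,\dots,x_1$, in this
order. The multiple of $x_j$ can be chosen to bring the
$e_j$-coordinate into $[-\mu_j/2,\mu_j/2]$, and it does not alter the
coordinates already treated.
\end{proof}

\section{The topological argument}\label{sec:top}

Write $\mu_i(h)$ for the successive minima of $\OO_K$ with respect to
$\norm{\cdot}_h$. They are continuous in $h$, because passing from $h$
to $h'$ multiplies lengths by at most
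$\exp(\max_\sigma|h_\sigma-h'_\sigma|)$. We will deduce the existence
of a good weight from the following form of Brouwer's theorem
\cite{Mir,Kul}.

\begin{thm}[Poincar\'e--Miranda]\label{thm:PM}
Let $f_1,\dots,f_m$ be continuous real functions on $[0,1]^m$. Assume,
for each $p$, that $f_p\le0$ on the face $t_p=0$ and $f_p\ge0$ on the
face $t_p=1$. Then $f_1,\dots,f_m$ have a common zero.
\end{thm}

\begin{thm}\label{thm:equal}
There is a weight $h\in H$ with $\mu_{s+1}(h)=\dots=\mu_n(h)$.
\end{thm}

\begin{para}\label{par:gaps}
As $n-m=s+1$, we are looking for a common zero of the $m$ \emph{gaps}
$$g_p(h):=\mu_{n-p+1}(h)-\mu_{n-p}(h)\ \ge 0,\qquad 1\le p\le m .$$
For $m=0$ there is nothing to prove, so let $m\ge1$. For $h$ in the
open set $U_p:=\{g_p>0\}$, define
$$W_p(h):=\text{the $\IQ$-span of }
\{x\in\OO_K \mid \norm{x}_h<\mu_{n-p+1}(h)\}.$$
Since $g_p(h)>0$, this subspace of $K$ has codimension exactly $p$.
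\emph{The function $W_p$ is locally constant on $U_p$}, because $n-p$
independent vectors satisfying the strict inequality at $h$ still
satisfy it near $h$. By \eqref{eq:unit}, the $\mu_i$ and $U_p$ are
invariant under translation by $\ell(\OO_K^*)$, and
\begin{equation}\label{eq:equiv}
W_p(h+\ell(\varepsilon))=\varepsilon^{-1}W_p(h).
\end{equation}
The next two lemmas restrict how two weights with the same subspace
can differ. Put
$$D_p:=\{h-h' \mid h,h'\in U_p,\ W_p(h)=W_p(h')\}.$$
\end{para}

\begin{lem}\label{lem:diff}
The set $D_p$ lies within bounded distance of a finite union of linear
subspaces of $H$ of dimension less than $p$.
\end{lem}

\begin{proof}
Let $F$ be compact with $H=F+\ell(\OO_K^*)$. For $b\in F$ the norms
$\norm{\cdot}_b$ are uniformly equivalent and $\mu_n(b)$ is bounded.
So only finitely many $x\in\OO_K$ satisfy $\norm{x}_b<\mu_n(b)$ for
some $b\in F$, and $W_p$ takes only finitely many values on
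$F\cap U_p$. For each pair $(W,W')$ of these values, fix a unit $\eta$
with $\eta W'=W$, if there is one.

Now suppose that $W_p(h)=W_p(h')$. Write $h=b+\ell(\varepsilon)$ and
$h'=b'+\ell(\varepsilon')$ with $b,b'\in F$, and put $W=W_p(b)$ and
$W'=W_p(b')$. By \eqref{eq:equiv} we have
$(\varepsilon/\varepsilon')W'=W$. Thus
$\varepsilon/\varepsilon'=\eta u$, where $\eta$ is the unit fixed for
$(W,W')$ and $u$ is a unit with $uW=W$. In the sum
$$h-h'=\big(b-b'+\ell(\eta)\big)+\ell(u)$$
the first term is bounded independently of $h$ and $h'$.

As for the second, $u$ belongs to
$k:=\{\alpha\in K\mid\alpha W\subseteq W\}$. This is a
$\IQ$-subalgebra of $K$, hence a field. The quotient $K/W$ is a
nonzero $k$-vector space of dimension $p$ over $\IQ$, so
$[k:\IQ]\le p$. The coordinates of $\ell(u)$ depend only on
$\sigma|_k$ and have sum zero. These conditions define a subspace of
$H$ of dimension at most $[k:\IQ]-1<p$, which depends only on $W$.
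\end{proof}

\begin{lem}\label{lem:cube}
There are linear coordinates $t_1,\dots,t_m$ on $H$ such that, for
every $p$ and every $\delta\in D_p$,
$$|t_i(\delta)|\le1\ \text{ for all } i<p
\qquad\Longrightarrow\qquad |t_p(\delta)|<1 .$$
\end{lem}

\begin{proof}
Let $\mathcal E$ be the finite family consisting of $H$ and the
subspaces given by Lemma \ref{lem:diff} for $p=1,\dots,m$. Choose
linear forms $t_1,\dots,t_m$ one after another, so that $t_p$ does not
vanish identically on any nonzero space
$E\cap\ker t_1\cap\dots\cap\ker t_{p-1}$ with $E\in\mathcal E$. Each
step lowers by one the dimension of every such nonzero space. Hence
the $t_i$ are coordinates on $H$, and $(t_1,\dots,t_{p-1})$ is
injective on every $E\in\mathcal E$ of dimension less than $p$.

By Lemma \ref{lem:diff}, any subset of $D_p$ on which
$t_1,\dots,t_{p-1}$ are bounded is therefore bounded. For
$p=1,\dots,m$ in turn, multiply $t_p$ by a positive constant so small
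that $|t_p|<1$ on the bounded set
$\{\delta\in D_p\mid |t_i(\delta)|\le1\text{ for all }i<p\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Let $Q\subseteq H$ be the cube $0\le t_1,\dots,t_m\le1$ in the
coordinates of Lemma \ref{lem:cube}. Let $\mathcal W_p$ be the set of
values taken by $W_p$ at the points of $Q\cap U_p$ with $t_p=0$.
Define $f_p:Q\to\IR$ by
$$f_p(h):=\begin{cases}
-g_p(h)&\text{if $h\in U_p$ and $W_p(h)\in\mathcal W_p$,}\\
\phantom{-}g_p(h)&\text{otherwise.}
\end{cases}$$
This function is continuous at points of $U_p$, where the sign is
locally constant by \ref{par:gaps}. It is continuous at the other
points because $|f_p|=g_p$ is continuous and vanishes there.

On the face $t_p=0$ we have $f_p\le0$ by construction. Suppose that
$f_p(h)<0$ at a point $h$ of the face $t_p=1$. Then $W_p(h)=W_p(h')$
for some $h'\in Q\cap U_p$ with $t_p(h')=0$. So $\delta=h-h'$ lies in
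$D_p$, with $|t_i(\delta)|\le1$ for all $i$ and $t_p(\delta)=1$,
contrary to Lemma \ref{lem:cube}. Hence $f_p\ge0$ on the face $t_p=1$.
By Theorem \ref{thm:PM} the $f_p$ have a common zero, and there all
$m$ gaps vanish.
\end{proof}

\begin{rem}
In \cite{BBJ} weights act on the lattice itself, through positive real
diagonal matrices, and the orbit is required to be compact. That needs
care when $s>0$: for a complex cubic field, no such matrix other than
the identity preserves $\OO_K$. The issue does not arise here, since
every unit acts on the norms by \eqref{eq:unit}.
\end{rem}

\section{Proof of the Main Theorem}

\begin{thm}[Main Theorem]\label{thm:main}
For every number field $K$ of signature $(r,s)$ and degree $n$, and
every $a$ with $1\le a\le r+s$, we have
\begin{equation}\label{eq:main}
M(K)\ \le\ \sup_{v\in V}\ \inf_{x\in\OO_K}N(v-x)\ \le\
2^{-n}\cdot\big(\gamma_n^{s+a}\,n^{-s}\big)^{\frac{n}{2a}}\cdot
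d_K^{\frac{s+a}{2a}} .
\end{equation}
In particular, \eqref{eq:BBJ} holds.
\end{thm}

\begin{proof}
The first inequality holds because $K\subseteq V$. For the second,
take $h$ as in Theorem \ref{thm:equal}, and put $\mu:=\mu_n(h)$ and
$P:=\gamma_n^{1/2}d_K^{1/(2n)}$. Nonzero integers of $K$ have
$N\ge1$, so \eqref{eq:amgm} gives $\mu_i(h)\ge\sqrt n$ for all $i$. By
Lemma \ref{lem:classical}(a),
$$n^{n/2}\ \le\ n^{s/2}\mu^{r+s}\ \le\ \mu_1(h)\cdots\mu_n(h)\ \le\ P^n .$$
Thus $P\ge\sqrt n$, and
$$\mu\ \le\ P\,(P/\sqrt n)^{\frac{s}{r+s}}\ \le\ P\,(P/\sqrt n)^{\frac sa}.$$
Given $v\in V$, Lemma \ref{lem:classical}(b) provides $x\in\OO_K$ with
$\norm{v-x}_h\le\frac{\sqrt n}{2}\mu$. By \eqref{eq:amgm},
$$N(v-x)\ \le\ (\mu/2)^n\ \le\
2^{-n}\,P^{\frac{n(s+a)}{a}}\,n^{-\frac{ns}{2a}},$$
which is the right side of \eqref{eq:main}. Finally, $n=r+2s$ gives
$$-\frac{s(s+a)}{a}+\frac{(s-a)n}{2a}=-n+\frac{r(s+a)}{2a},$$
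so the right side of \eqref{eq:BBJ} is that of \eqref{eq:main}
multiplied by $2^{r(s+a)/(2a)}\ge1$.
\end{proof}

\begin{para}
The choice $a=r+s$ gives the theorem of the introduction. Because
$P\ge\sqrt n$, it is the best choice in \eqref{eq:main} for every
field, whatever its discriminant.
\end{para}

\begin{rem}
For $n=2,3,4,5$ one has $\gamma_n^n=\frac43,2,4,8$ (see \cite{Mar}).
For fields of these degrees with a complex place, \eqref{eq:main} with
$a=r+s$ becomes the following.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|l|}
\hline
$n$ & $s$ & Bound on $M(K)$\\
\hline
$2$ & $1$ & $\frac16\,d_K$\\
$3$ & $1$ & $\frac18\,(\frac23 d_K)^{3/4}$\\
$4$ & $1$ & $\frac1{16}\,d_K^{2/3}$\\
$4$ & $2$ & $\frac1{64}\,d_K$\\
$5$ & $1$ & $\frac1{32}\,(\frac85 d_K)^{5/8}$\\
$5$ & $2$ & $\frac1{32}\,(\frac8{25} d_K)^{5/6}$\\
\hline
\end{tabular}
\end{center}
\end{rem}

\end{document}
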